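\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cc}{\mathbf c}
\newcommand{\yy}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\title{\textbf{Optimal Quantum Hierarchical Locally Recoverable Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A quantum hierarchical locally recoverable code (QHLRC) repairs erasures inside nested groups of qudits. We prove a Singleton-like bound that relates the rate of such a code to its distances at all levels. The bound holds for every quantum code, including impure and non-additive ones. We construct explicit CSS codes that meet it with equality under a divisibility condition, and up to lower-order terms in general. One consequence has no classical analogue: when the levels have well-separated sizes, their relative distances can sum to at most one.

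We also give folded codes with the same tradeoff that are list decodable in polynomial time up to almost their full distance, and constant-alphabet LDPC codes that approach it with linear-time decoding. Finally, we show that the folded quantum Tamo--Barg codes of Golowich and Guruswami, and their $(r,\delta)$ versions, have distance within one of the optimum. Their previous analysis left a gap of order $N\sqrt{\delta/r}$ at length $N$.
\end{abstract}

\tableofcontents

\section{Motivation and Contributions}
\subsection{Introduction}

A storage system must survive rare large failures and repair frequent small ones cheaply. Locally recoverable codes \cite{GHSY,PKLK} do both: the code has large distance, and each symbol lies in a group of size $r+\delta-1$ that corrects $\delta-1$ erasures on its own. Hierarchical codes \cite{SAK,BBV} nest several levels of such groups. In the classical setting the Singleton-like bounds for these codes are met by explicit constructions, starting with those of Tamo and Barg \cite{TB}.

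Golowich and Guruswami \cite{GG} introduced quantum locally recoverable codes (QLRCs), and Galindo et al.\ \cite{GHMM} defined their $(r,\delta)$ version. Guruswami, Kshirsagar and Trivedi \cite{GKT} introduced QHLRCs and gave random and explicit constructions. They asked for explicit QHLRCs meeting a Singleton-like bound, and for a decoder for hierarchical codes.

The right bound was itself unknown. The hierarchical bound of \cite[Proposition 2.11]{GKT} concerns the distance of a dual-containing classical code $C$. Since $C$ contains its own local checks, that distance is at most the size of the smallest group. Quantum codes of larger distance are impure, and impure codes can violate the bounds for pure ones \cite{Impure}.

For one level there are bounds that allow impurity, for disjoint groups \cite{GG,GKT} and for overlapping groups \cite{GG,MS}. Impure codes meeting the disjoint bound were found recently \cite{LLLL,GGHM}. The families in \cite{LLLL} have either $r=\delta$ or $d\le r\delta/(r-\delta)$. To our knowledge, no explicit family with fixed $r>\delta$ and linear distance was known to be optimal, even with one level.

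We treat nested repair groups, which is the setting of all the constructions in \cite{GKT}. We find the bound, meet it explicitly, and give decoders.

\subsection{Main Contributions}

Level $l$ has groups of size $n_l=r_l+\delta_l-1$ that correct $\delta_l-1$ erasures, for $1\le l\le h$. We regard the whole code as level $0$ and single qudits as level $h+1$. Thus $n_0=N$, $\delta_0=d$ and $n_{h+1}=\delta_{h+1}=1$. Put
\[
\Delta_l=\delta_l-\delta_{l+1},\qquad x_l=\frac{\Delta_l}{n_l},\qquad
\Lambda_l=\sum_{j=l}^h x_j,\qquad u_l=n_l(1-\Lambda_l).
\]
Call a vector $x=(x_0,\dots,x_h)$ \emph{feasible} if $2x_l+\sum_{j>l}x_j<1$ for every $l$, and define
\[
\Phi(x)=\prod_{l=0}^{h}\left(1-\frac{2x_l}{1-\sum_{j>l}x_j}\right).
\]

\begin{theorem}[restatement of Theorem \ref{thm:bound}]
If a nested QHLRC over any alphabet encodes $k>0$ qudits, then $x$ is feasible and $k\le N\Phi(x)$.
\end{theorem}
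\begin{proof}[Proof idea]
We follow the mutual information with a reference system along a chain of subsets of each group. Local recovery makes both ends of the chain useless, so we trim them and join the trimmed chains to form the chain of the next level. For the induction to close, we also record how few qudits determine each member of the chain and its complement.
\end{proof}

Each $u_l$ is an integer. We call level $l$ \emph{aligned} if $u_{l+1}\mid\Delta_l$. Level $h$ is always aligned. For general parameters put
\begin{equation}\label{eq:y}
y_l=\min\left\{\frac{\delta_l-1}{n_l},\ \frac{x_l}{1-2\Lambda_{l+1}}\right\}\ \ge\ x_l,
\end{equation}
omitting the second term when $\Lambda_{l+1}\ge1/2$.

\begin{theorem}[restatement of Theorem \ref{thm:exact}]
If $x$ is feasible and every level is aligned, there is an explicit CSS nested QHLRC with $k=N\Phi(x)$. For any parameters with $y$ feasible, there is one with $k\ge N\Phi(y)$.
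\end{theorem}

Together these theorems give two asymptotic statements that need no divisibility (Corollary \ref{cor:asym}). First, for every fixed hierarchy with $\Lambda_1$ small, the optimal relative distance at rate $R$ is
\begin{equation}\label{eq:first}
\rho=\frac{1-R}{2}-\frac{1+R}{2}\sum_{l=1}^h\frac{\delta_l-\delta_{l+1}}{n_l}+O(\Lambda_1^2).
\end{equation}
The sum can be far smaller than $\delta_1/r_h$, for example when $h=2$, $\delta_2=2$, $\delta_1=r_2$ and $n_1=n_2^2$. So the loss $\Omega(\delta_1/r_h)$ in the informal statement \cite[Theorem 1.2]{GKT} does not hold uniformly in the parameters.

Second, if the levels have well-separated sizes and relative distances $\rho_0,\dots,\rho_h$, then the optimal rate is $\Phi(\rho_0,\dots,\rho_h)$. In particular $2\rho_0+\rho_1+\dots+\rho_h\le1$. If all the $\rho_l$ equal $\rho<1/(h+2)$, the optimal rate is
\[
\frac{(1-(h+1)\rho)(1-(h+2)\rho)}{1-\rho},
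\]
and no codes exist for $\rho>1/(h+2)$. Classical hierarchical codes have no such limit on their depth.

Table \ref{tab} compares our constructions with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Code & Relative distance & Alphabet & Decoding\\ \hline
Random \cite{GKT} & $\frac{1-R}2-O(\delta_1/r_h)$ & $O(1)$ & \\
$h$-level QTB \cite{GKT} & $\Omega(\frac{1-R}{\delta_1^h})-O(\delta_1/r_h)$ & $N+1$ & for $h=1$\\
Folded $h$-level QTB \cite{GKT} & $\frac{1-R}2-O(\sqrt{\delta_1/r_h})$ & $N^{O(1)}$ & for $h=1$\\ \hline
Theorem \ref{thm:exact} & optimal & $N^{O(1)}$ & \\
Theorems \ref{thm:folded}, \ref{thm:decode} & optimal $-\,O(1/N)$ & $N^{O(1)}$ & list, radius $\rho-\eps$\\
Theorem \ref{thm:ael} (LDPC) & optimal $-\,\eps$ & $O(1)$ & linear time, radius $\rho/2-\eps$\\ \hline
\end{tabular}
\caption{Tradeoffs for a fixed hierarchy. QTB stands for quantum Tamo--Barg. ``Optimal'' refers to aligned hierarchies. For the others, our codes attain the tradeoff given by $\Phi(y)$.}
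\label{tab}
\end{table}

\subsection{Folded codes and decoding}

The folded QTB codes of \cite{GG,GKT} were known to have relative distance $(1-R)/2-O(\sqrt{\delta/r})$. They are in fact essentially optimal.

\begin{theorem}[informal restatement of Theorems \ref{thm:qtb} and \ref{thm:decode}]
Suppose $r+\delta-1$ is prime, the field satisfies the uncertainty principle assumed in \cite{GG,GKT}, and the folding parameter is at least $(r-\delta+1)^2$. The folded QTB code with $m$ groups and dimension $(r-\delta+1)(m-2b)$ has distance at least $br+\delta-1$. No quantum code with the same dimension and groups has distance above $br+\delta$. With a larger constant folding parameter, the code is list decodable from $br-\eps N$ errors in polynomial time.
\end{theorem}
\begin{proof}[Proof idea]
The earlier analysis takes the better of an uncertainty bound and a determinant bound. We use both at once. A determinant shows that the columns of a typical group span a space of large dimension, and the uncertainty principle converts that dimension into support. The decoder finds a difference operator that annihilates the received word. This operator sends any nearby codeword to a low-weight word of a slightly larger code, so it must annihilate the message too.
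\end{proof}

Several of our tools are standard. The entropic approach to Singleton bounds goes back to \cite{CC}. Concatenation with linearized Reed--Solomon codes was used for classical hierarchical codes in \cite{MK}. Our determinant is a form of the folded Wronskian \cite{FS,GK}, which also underlies the analysis in \cite{GG}. The decoder follows the linear-algebraic method for folded Reed--Solomon codes \cite{GR,GW}. Section \ref{sec:ael} uses distance amplification \cite{AEL,BGG}, which \cite{GG} applied to QLRCs with a loss. We avoid that loss by moving whole repair groups along the edges of the expander.

\subsection{Open problems}
We leave the following questions open.
\begin{enumerate}
\item What is the optimal tradeoff when repair groups may overlap? Our bound does not cover this case.
\item What is the exact optimum for parameters that are not aligned?
\item Our exactly optimal codes use alphabets of size up to $(2N)^{n_1\cdots n_h}$. How small can the alphabet be?
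\end{enumerate}

\section{Preliminaries}

We write $[t]=\{0,\dots,t-1\}$ and $t_+=\max\{t,0\}$. For a set $T$ of coordinates, $\F^T$ denotes the vectors supported on $T$.

\subsection{Nested QHLRCs}
Fix $n_h\mid\cdots\mid n_1\mid n_0=N$ and $d=\delta_0\ge\delta_1\ge\dots\ge\delta_h\ge2$. Put $m_l=n_l/n_{l+1}$ and $a_l=\delta_l-1$. The \emph{level-$l$ groups} are the consecutive intervals of $[N]$ of length $n_l$. Each is the union of $m_l$ level-$(l+1)$ groups, its \emph{children}.

\begin{definition}
A subspace $\Q\subseteq(\mathbb C^q)^{\otimes N}$ is a \emph{nested QHLRC} if the following holds for $0\le l\le h$. For every level-$l$ group $J$ and every $I\subseteq J$ with $|I|\le a_l$, some channel from $J\setminus I$ to $J$ restores every code state after $I$ is traced out. The code encodes $k=\log_q\dim\Q$ qudits.
\end{definition}

The case $l=0$ says that the distance is at least $d$. A stabilizer code satisfying the recursive definition of \cite{GKT} with these groups is a nested QHLRC, because it lies in the tensor product of its punctured codes. The codes we construct also satisfy the recursive definition, because their punctured codes are subcodes of the inner codes from which they are built.

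Define $K_{h+1}=1$ and $K_l=K_{l+1}(m_l-2\Delta_l/u_{l+1})$. Since $m_lu_{l+1}=n_l(1-\Lambda_{l+1})$, we have
\begin{equation}\label{eq:rec}
u_{h+1}=1,\qquad u_l=m_lu_{l+1}-\Delta_l,\qquad K_0=N\Phi(x).
\end{equation}
Moreover, $x$ is feasible exactly when $m_lu_{l+1}>2\Delta_l$ for all $l$.

\subsection{CSS codes and concatenation}
A CSS code of dimension $k$ over $\F$ is a pair with $C_Z^\perp\subseteq C_X$. We equip it with \emph{logical maps}: linear surjections $\pi_\sigma:C_\sigma\to\F^k$, for $\sigma\in\{X,Z\}$, such that $\langle\cc,\cc'\rangle=\langle\pi_X\cc,\pi_Z\cc'\rangle$ for $\cc\in C_X$ and $\cc'\in C_Z$. Their kernels are $C_Z^\perp$ and $C_X^\perp$. Put
\[
V_\sigma(T)=\pi_\sigma(C_\sigma\cap\F^T).
\]
The distance exceeds $a$ exactly when $V_\sigma(T)=0$ for both $\sigma$ and all $|T|\le a$. Deleting a coordinate from $T$ lowers $\dim V_\sigma(T)$ by at most one, so in that case
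\begin{equation}\label{eq:trivial}
\dim V_\sigma(T)\le(|T|-a)_+\quad\text{for all }T.
\end{equation}
Extending the field does not change these dimensions.

Let $(D_X,D_Z)$ be an outer CSS code of length $mk$. Its \emph{concatenation} with $m$ copies of the inner code is
\[
C'_\sigma=\{(\cc_i)_{i\in[m]}\in C_\sigma^m:(\pi_\sigma\cc_i)_{i\in[m]}\in D_\sigma\}.
\]
It has the dimension of the outer code and is a subspace of the tensor product of the inner codes. It therefore inherits all their recovery channels. If $T$ meets copy $i$ in $T_i$, then $V'_\sigma(T)$ is the image of $D_\sigma\cap\bigoplus_iV_\sigma(T_i)$ under the outer logical map.

\subsection{Linearized Reed--Solomon codes}
\begin{theorem}[\cite{MP}]\label{thm:lrs}
Let $\mathbb E/\F$ be an extension of finite fields of degree $k$, with $|\F|>m$. There are explicit $\mathbb E$-linear codes $L_0\subset L_1\subset\dots\subset L_{mk}=(\mathbb E^k)^m$ with $\dim L_j=j$ such that every nonzero $(\cc_i)\in L_j$ satisfies $\sum_i\operatorname{rk}(\cc_i)>mk-j$. Here $\operatorname{rk}(\cc_i)$ is the dimension of the $\F$-span of the entries of $\cc_i$.
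\end{theorem}

The construction needs $m$ elements of $\mathbb E^*$ with distinct norms. If $\mathbb E=\F(\alpha)$, the norm of $c-\alpha$ is a polynomial of degree $k$ in $c\in\F$. So when $|\F|>mk$, such elements are found by trying $mk+1$ values of $c$.

\subsection{Decoding}
Following \cite{BGG}, a \emph{list decoder} of radius $\tau$ takes a syndrome and returns a list of Pauli operators. Up to stabilizers and phases, the list must contain every Pauli error of weight at most $\tau$ with that syndrome. For a CSS code it suffices to solve a classical problem for each $\sigma$: given $\yy$, list the words of $C_\sigma$ within distance $\tau$ of $\yy$, up to $\ker\pi_\sigma$.

\section{A Singleton-like bound for QHLRCs}

Let $\Q$ be a nested QHLRC with $k>0$. Let $\psi$ be a maximally entangled state of $\Q$ and a reference $\mathsf R$. For $A\subseteq[N]$ put $g(A)=\frac12I(\mathsf R:A)_\psi$, with logarithms to base $q$.

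\begin{lemma}\label{lem:g}
The function $g$ is monotone, with $g(\emptyset)=0$, $g(A)+g(A^c)=k$ and $g(A\cup\{i\})\le g(A)+1$. If $J$ is a level-$l$ group, $I\subseteq J$, $|I|\le a_l$ and $A\cap J=\emptyset$, then $g(A\cup I)=g(A)$.
\end{lemma}
\begin{proof}
Monotonicity is data processing, and the identity follows from the purity of $\psi$. The conditional mutual information $I(\mathsf R:i\mid A)$ is at most $2$, which bounds the increment.

Erasing $I$ and recovering it fixes every code state, hence every operator on $\Q$, hence $\psi$. The recovery does not touch $A$, so it maps the marginal of $\psi$ on $\mathsf R\cup(A\cup I)^c$ to the marginal on $\mathsf R\cup A^c$. Data processing gives $g(A^c)\le g((A\cup I)^c)$, that is, $g(A\cup I)\le g(A)$.
\end{proof}

For subsets $B,B'$ of a group $J$, write $B\sim B'$ if $g(A\cup B)=g(A\cup B')$ for every $A$ disjoint from $J$. Let $\|B\|$ be the least size of a subset of $J$ equivalent to $B$. We use three properties.
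\begin{itemize}
\item[(E1)] If $B\sim B'$, then $J\setminus B\sim J\setminus B'$. This follows from $g(A)+g(A^c)=k$.
\item[(E2)] If $B$ meets the children of $J$ in $B_i$, then $\|B\|\le\sum_i\|B_i\|$, where $\|B_i\|$ is computed in the child. To see this, replace the $B_i$ by equivalent sets one at a time.
\item[(E3)] At level $l$, if $\|B\|\le a_l$, then $B$ and all its subsets are equivalent to $\emptyset$. If $\|J\setminus B\|\le a_l$, then $B$ and all its supersets in $J$ are equivalent to $J$. This follows from Lemma \ref{lem:g} and (E1).
\end{itemize}

\begin{proposition}\label{prop:chain}
For $0\le l\le h$ we have $m_lu_{l+1}>2\Delta_l$. For $0\le l\le h+1$, every level-$l$ group $J$ has a chain $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_{u_l}=J$ such that, for $0\le s\le t\le u_l$ and $A\cap J=\emptyset$,
\begin{gather}
\|B_t\|\le t+a_l,\qquad \|J\setminus B_t\|\le u_l-t,\label{eq:cost}\\
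g(A\cup B_t)-g(A\cup B_s)\le\frac{K_l}{u_l}\bigl(\min\{t+a_l,u_l\}-s\bigr).\label{eq:incr}
\end{gather}
\end{proposition}
\begin{proof}
We use downward induction on $l$. At level $h+1$ we have $a_l=0$ and $u_l=K_l=1$, and the claim is the increment bound of Lemma \ref{lem:g}. Now let $l\le h$, and write
\[
u=u_{l+1},\quad a=a_{l+1},\quad\lambda=K_{l+1}/u,\quad\Delta=\Delta_l,\quad U=m_lu.
\]
Thus $a_l=a+\Delta$ and $u_l=U-\Delta$.

\emph{Joining the chains.} Let $J_0,J_1,\dots$ be the children of $J$, with chains $B^{(i)}$. For $0\le t\le u$ put
\[
\widetilde B_{iu+t}=J_0\cup\dots\cup J_{i-1}\cup B_t^{(i)}.
\]
By \eqref{eq:cost} with $t=0$, each child has $\|J_i\|\le u$. So (E2) gives
\begin{equation}\label{eq:cost2}
\|\widetilde B_t\|\le t+a,\qquad\|J\setminus\widetilde B_t\|\le U-t\qquad(0\le t\le U).
\end{equation}
By \eqref{eq:incr}, a piece of a child's chain that runs to its end increases $g$ by at most $\lambda$ times its length. Only the last child met can add the extra term $\lambda a$. Hence
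\begin{equation}\label{eq:incr2}
g(A\cup\widetilde B_t)-g(A\cup\widetilde B_s)\le\lambda(t+a-s)\qquad(s\le t).
\end{equation}

\emph{Trimming the ends.} Let $p=\min\{\Delta,U\}$ and $p'=(U-a_l)_+$. By \eqref{eq:cost2} and (E3), $\widetilde B_t\sim\emptyset$ for $t\le p$ and $\widetilde B_t\sim J$ for $t\ge p'$. If $p'\le p$, then every level-$l$ group is equivalent to $\emptyset$. Adding these groups one at a time gives $k=g([N])=0$, a contradiction. So $p<p'$, which forces $p=\Delta$, $p'=U-a_l$ and $U>2\Delta+a$.

Define $B_0=\emptyset$ and $B_t=\widetilde B_{t+\Delta}$ for $1\le t\le u_l$. Then $B_t\sim\widetilde B_{t+\Delta}$ for all $t$, including $t=0$. So \eqref{eq:cost} follows from \eqref{eq:cost2} and (E1).

For \eqref{eq:incr}, note that $B_t\sim J$ once $t\ge t^*:=u_l-a_l$. If $s\ge t^*$, the left side is zero and the right side is nonnegative. Otherwise put $v=\min\{t,t^*\}+a-s$, so that $0\le v\le U-2\Delta$. By \eqref{eq:incr2}, the left side is at most
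\[
\lambda v\le\lambda\,\frac{U-2\Delta}{U-\Delta}\,(v+\Delta)=\frac{K_l}{u_l}\bigl(\min\{t+a_l,u_l\}-s\bigr).
\]
The inequality holds because $v(U-\Delta)\le(U-2\Delta)(v+\Delta)$ for $v\le U-2\Delta$.
\end{proof}

\begin{theorem}\label{thm:bound}
If a nested QHLRC has $k>0$, then $x$ is feasible and $k\le N\Phi(x)$.
\end{theorem}
\begin{proof}
Feasibility is the first claim of Proposition \ref{prop:chain}. Taking $l=0$, $s=0$ and $t=u_0$ in \eqref{eq:incr} gives $k\le K_0=N\Phi(x)$.
\end{proof}

\section{Explicit optimal QHLRCs}

\subsection{Constructing the codes}
The outer code at each level comes from the following lemma.

\begin{lemma}\label{lem:outer}
In the setting of Theorem \ref{thm:lrs}, let $0\le e\le mk/2$, and put $D_X=L_{mk-e}$ and $D_Z=L_e^\perp$. This is a CSS code of dimension $mk-2e$. If $V=\bigoplus_i(V_i\otimes\mathbb E)$ for subspaces $V_i\subseteq\F^k$, then $\dim(D_\sigma\cap V)\le(\dim V-e)_+$ for both $\sigma$.
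\end{lemma}
\begin{proof}
We have $D_Z^\perp=L_e\subseteq D_X$. Call a subspace \emph{split} if it has the form stated for $V$. A split space has split subspaces of every smaller dimension, so it suffices to treat $\dim V\le e$.

A vector of $V_i\otimes\mathbb E$ has rank at most $\dim V_i$. Hence $L_j$ meets every split space of dimension at most $mk-j$ trivially. This proves the claim for $D_X$. For $D_Z$, choose a split $W\subseteq V^\perp$ of dimension $mk-e$. Then $L_e+W$ is the whole space, so $L_e^\perp\cap V\subseteq(L_e+W)^\perp=0$.
\end{proof}

\begin{construction}\label{con:main}
Let $\Q_{h+1}$ be one qudit, so $k_{h+1}=1$. Take its field to be the smallest one of characteristic $2$ that has more elements than the length of the code to be built. For $l=h,\dots,0$, replace the field of $\Q_{l+1}$ by its extension of degree $k_{l+1}$. Then concatenate $m_l$ copies with the outer code of Lemma \ref{lem:outer}, for an integer $e=e_l$ chosen below. The result $\Q_l$ has length $n_l$ and dimension $k_l=m_lk_{l+1}-2e_l$.
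\end{construction}

The final field has at most $(2N)^{k_1\cdots k_h}$ elements, and the code is computed in time polynomial in $N$ and $\log q$. If each $\Q_l$ has distance at least $\delta_l$, then $\Q_0$ is a nested QHLRC.

\subsection{Dimension, locality, and distance}
Let $T$ be a set of coordinates of $\Q_l$ that meets the children in $T_i$. By Lemma \ref{lem:outer},
\begin{equation}\label{eq:step}
\dim V_\sigma(T)=j\ge1\quad\Longrightarrow\quad\sum_i\dim V_\sigma(T_i)\ge j+e_l .
\end{equation}
Define $w_{h+1}=1$ and $w_l=(k_l+e_l)\,w_{l+1}/k_{l+1}$.

\begin{lemma}\label{lem:linear}
If $k_l>0$, then $|T|\ge(w_l/k_l)\dim V_\sigma(T)$ for every set $T$ of coordinates of $\Q_l$.
\end{lemma}
\begin{proof}
This is clear at level $h+1$. If $1\le j=\dim V_\sigma(T)\le k_l$, then induction and \eqref{eq:step} give $|T|\ge(j+e_l)w_{l+1}/k_{l+1}\ge jw_l/k_l$.
\end{proof}

\begin{theorem}\label{thm:exact}
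Construction \ref{con:main} gives a nested QHLRC with
\begin{itemize}
\item[(a)] $k=N\Phi(x)$, if $x$ is feasible and every level is aligned;
\item[(b)] $k\ge N\Phi(y)$, if the vector $y$ of \eqref{eq:y} is feasible.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Put $b_l=\Delta_l/u_{l+1}$ and $e_l=b_lk_{l+1}$. By induction $k_l=(m_l-2b_l)k_{l+1}=K_l>0$ and $w_l=u_l$. For integers $j\ge0$ define
\begin{equation}\label{eq:f}
f_l(j)=j+\sum_{i=l}^h\Delta_i\lceil j/k_i\rceil .
\end{equation}
This function is increasing and subadditive, and $f_l(1)=\delta_l$. Since $k_i\mid k_l$ for $i\ge l$, we have $f_l(j+k_l)=f_l(j)+f_l(k_l)$. By induction,
\[
f_l(k_l)=f_{l+1}(k_l)+\Delta_l=(m_l-2b_l)u_{l+1}+\Delta_l=u_l .
\]
We claim that in $\Q_l$
\begin{equation}\label{eq:profile}
|T|\ge f_l(\dim V_\sigma(T)).
\end{equation}
This is clear at level $h+1$. If $1\le j=\dim V_\sigma(T)\le k_l$, then induction, subadditivity and \eqref{eq:step} give
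\[
|T|\ge f_{l+1}(j+b_lk_{l+1})=f_{l+1}(j)+b_lu_{l+1}=f_l(j).
\]
So $\Q_l$ has distance at least $f_l(1)=\delta_l$, and $k_0=K_0=N\Phi(x)$.

(b) At level $l$ put $\lambda=k_{l+1}/w_{l+1}$ and $e_l=\min\{\Delta_l,\lfloor\lambda a_l\rfloor\}$. Note that $w_l=m_lw_{l+1}-e_l/\lambda$. We prove by induction that $k_l>0$, that $\Q_l$ has distance at least $\delta_l$, and that
\[
k_l\ge n_l(1-2\Lambda_l),\qquad n_l\Bigl(1-\sum_{j\ge l}y_j\Bigr)\le w_l\le n_l .
\]
The bound on $k_l$ follows from $e_l\le\Delta_l$. The inductive bounds give $\lambda\ge1-2\Lambda_{l+1}$, so $e_l/\lambda\le n_ly_l$. This gives the bounds on $w_l$, and also
\begin{equation}\label{eq:factor}
\frac{k_l}{m_lk_{l+1}}=1-\frac{2e_l/\lambda}{m_lw_{l+1}}\ge1-\frac{2y_l}{1-\sum_{j>l}y_j}>0 .
\end{equation}
Now let $|T|\le a_l$. The integer $\sum_i\dim V_\sigma(T_i)$ is at most $\lambda a_l$ by Lemma \ref{lem:linear}. It is also at most $\sum_i(|T_i|-a_{l+1})_+\le\Delta_l$ by \eqref{eq:trivial}. So it is at most $e_l$, and \eqref{eq:step} gives $V_\sigma(T)=0$. This completes the induction. Multiplying \eqref{eq:factor} over $l$ gives $k_0\ge N\Phi(y)$.
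\end{proof}

\subsection{Asymptotic tradeoffs}
In the next statement the alphabet is unrestricted.

\begin{corollary}\label{cor:asym}
(a) Fix levels $1,\dots,h$ with $\Lambda_1\le1/10$, and let $0<R\le1-3\Lambda_1$. As $N\to\infty$, the largest relative distance of a nested QHLRC of rate at least $R$ is given by \eqref{eq:first}, with an absolute implied constant.

(b) Fix $h$, and let the parameters vary so that $\delta_l/n_l\to\rho_l$ and $\delta_{l+1}/n_l\to0$ for $0\le l\le h$. If $(\rho_l)$ is feasible, the largest rate tends to $\Phi(\rho_0,\dots,\rho_h)$. If $2\rho_l+\sum_{j>l}\rho_j>1$ for some $l$, then eventually no code with $k>0$ exists.
\end{corollary}
\begin{proof}
We always have $x_l\le y_l\le(\delta_l-1)/n_l$. In (b), both $x$ and $y$ therefore tend to $(\rho_l)$, and Theorems \ref{thm:bound} and \ref{thm:exact} apply.

In (a), if $d/N\to\rho$ then $x_0,y_0\to\rho$. For $l\ge1$ we have $y_l\le x_l/(1-2\Lambda_1)$. So both $\Phi(x)$ and $\Phi(y)$ have limits of the form
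\[
\bigl(1-2\Lambda_1+O(\Lambda_1^2)\bigr)\left(1-\frac{2\rho}{1-\Lambda_1+O(\Lambda_1^2)}\right),
\]
and in both cases the first factor exceeds $1-3\Lambda_1$. Setting this expression equal to $R$ and solving for $\rho$ gives \eqref{eq:first}.
\end{proof}

For the rest of the paper, levels $1,\dots,h$ are fixed. We say the hierarchy is \emph{aligned} if these levels are. We build $\Q_1$ as in part (a) of Theorem \ref{thm:exact} in that case, and as in part (b) otherwise, assuming the corresponding feasibility conditions for $l\ge1$. Write $n=n_1$, $\kappa=k_1$, $w=w_1\le n$, and
\[
R^\circ(\rho)=\frac\kappa n\Bigl(1-\frac{2\rho n}{w}\Bigr).
\]
For an aligned hierarchy, $R^\circ(\rho)=\Phi(\rho,x_1,\dots,x_h)$ is the optimal asymptotic rate. In general, $R^\circ(\rho)\ge\Phi(\rho,y_1,\dots,y_h)$ whenever the latter vector is feasible.

\section{Folded hierarchical codes}

\subsection{A rank bound for twisted words}
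Fix integers $m,s$ and nonzero elements $\gamma,\theta_0,\dots,\theta_{\kappa-1}$ of a finite field $\F$. Assume that the elements $\theta_j\gamma^i$, for $j\in[\kappa]$ and $i\in[ms]$, are all distinct. A \emph{twisted word of degree less than $K$}, where $K\le ms$, is a sequence
\[
\phi(t)=\bigl(\theta_j^{\,t}\,p_j(\gamma^t)\bigr)_{j\in[\kappa]}\in\F^\kappa\qquad(t\in[ms]),
\]
where the $p_j$ are polynomials of degree less than $K$.

Let $\kappa\le s'\le s$, and define windows $I_i=\{is,\dots,is+s'-1\}$ for $i\in[m]$. For a nonzero $\phi$ put
\[
M=\{j:p_j\ne0\},\qquad U_i=\operatorname{span}\{\phi(t):t\in I_i\}\subseteq\F^M,\qquad z_i=|M|-\dim U_i .
\]
Let $\mathcal B=\{i:U_i\neq0\}$.

\begin{lemma}\label{lem:wr}
Let $\beta=m-K/s'$ and $\eta=\kappa(\kappa-1)/(s'-\kappa+1)$. Then $|\mathcal B|>\beta$ and
\[
\sum_{i\in\mathcal B}(\kappa-z_i)>\kappa\beta-\eta(|\mathcal B|-\beta).
\]
\end{lemma}
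\begin{proof}
Every $p_j$ vanishes at $\gamma^t$ for $t\in I_i$ and $i\notin\mathcal B$. Divide out these $s'(m-|\mathcal B|)$ common roots. The quotients $\tilde p_j$ have degree less than $K'=(|\mathcal B|-\beta)s'$, so $|\mathcal B|>\beta$. On the remaining windows the division multiplies each $\phi(t)$ by a nonzero scalar, so it does not change $U_i$.

Let $\mu=|M|$ and
\[
W(Y)=\det\bigl(\theta_j^{\,v}\,\tilde p_j(\gamma^vY)\bigr)_{j\in M,\ v\in[\mu]} .
\]
The coefficient of $Y^{\sum\deg\tilde p_j}$ is a nonzero multiple of the Vandermonde determinant of the distinct elements $\theta_j\gamma^{\deg\tilde p_j}$. So $W\ne0$ and $\deg W<\mu K'$.

Let $i\in\mathcal B$ and suppose $t,\dots,t+\mu-1\in I_i$. Set $Y=\gamma^t$ and multiply row $j$ by $\theta_j^t$. The columns then lie in $U_i$, so the matrix has corank at least $z_i$. After constant column operations, $z_i$ columns are divisible by $Y-\gamma^t$. Hence $W$ has a root of multiplicity at least $z_i$ at $\gamma^t$. Each window supplies $s'-\mu+1$ such points, so
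\[
\sum_{i\in\mathcal B}z_i<\frac{\mu K'}{s'-\mu+1}\le\frac{\kappa K'}{s'-\kappa+1}=(\kappa+\eta)(|\mathcal B|-\beta).\qedhere
\]
\end{proof}

\subsection{Construction and distance bound}\label{sec:fold}
Let $\F_Q$ be the field of $\Q_1$. Let $\F$ be its smallest extension that has degree greater than $\kappa^3$ and more than $\kappa ms$ elements, and let $\omega$ generate $\F^*$. We first change the logical basis of $\Q_1$.

\begin{lemma}\label{lem:mds}
Over $\F$, the logical maps of $\Q_1$ can be chosen so that every nonzero $V_\sigma(T)\subseteq\F^\kappa$ is an MDS code.
\end{lemma}
\begin{proof}
Identify $\F^\kappa$ with the polynomials of degree less than $\kappa$, and let $G$ be the evaluation map at $\omega,\omega^2,\dots,\omega^\kappa$. Let $V$ be a subspace defined over $\F_Q$. It has a basis of monic polynomials $P_1,\dots,P_v$ over $\F_Q$ with strictly increasing degrees.

For $1\le i_1<\dots<i_v\le\kappa$, consider $\det(P_b(Y^{i_a}))_{a,b}\in\F_Q[Y]$. By the rearrangement inequality, the diagonal term has strictly larger degree than every other term. So this polynomial is nonzero, and its degree is at most $\kappa^3$. It therefore does not vanish at $\omega$. Thus $GV$ is MDS, and in particular $G$ is invertible. The space $G^{-\mathsf T}V=(GV^\perp)^\perp$ is MDS as well. Replace $\pi_X$ by $G\pi_X$ and $\pi_Z$ by $G^{-\mathsf T}\pi_Z$.
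\end{proof}

\begin{construction}\label{con:fold}
Let $1\le b<m/2$, $s\geq\kappa$, $\theta_j=\omega^j$ and $\gamma=\omega^\kappa$. Let $D_X$ consist of the twisted words of degree less than $(m-b)s$, and let $D_Z^\perp$ consist of those of degree less than $bs$. Concatenate this outer code with $ms$ copies of $\Q_1$, indexed by $t\in[ms]$. For each $i\in[m]$ and $v\in[n]$, merge the $v$th qudits of copies $is,\dots,is+s-1$ into one qudit.
\end{construction}

The code has length $N=mn$ and dimension $\kappa(m-2b)$, so its rate is $R^\circ(bw/N)$. For fixed $s$ we have $|\F|=O(N)$, and the alphabet has size $|\F|^s$. Local repair is carried out in each copy separately.

By Reed--Solomon duality, $D_Z$ consists of the words $(\nu_t\theta_j^{-t}p_j(\gamma^t))_{j,t}$ with $\deg p_j<(m-b)s$, for fixed nonzero scalars $\nu_t$. Dividing copy $t$ by $\nu_t$ does not change supports, and the elements $\theta_j^{-1}\gamma^i$ are distinct. So every argument below for $X$ also applies to $Z$, and we drop the subscript.

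Let $\cc_t$, for $t\in\bigcup_iI_i$, be inner codewords such that $\pi\cc_t=\phi(t)$ for a nonzero twisted word $\phi$ of degree less than $K$. Let $T_i$ be the union of the supports of the $\cc_t$ with $t\in I_i$. Then $U_i\subseteq V(T_i)\cap\F^M$. An MDS code $V$ satisfies $\dim(V\cap\F^M)=(\dim V+|M|-\kappa)_+$. Therefore
\begin{equation}\label{eq:dimV}
\dim V(T_i)\ge\kappa-z_i\ge1\qquad(i\in\mathcal B).
\end{equation}
If $\beta\ge0$, Lemmas \ref{lem:linear} and \ref{lem:wr} now give
\begin{equation}\label{eq:weight}
\sum_i|T_i|\ge\frac w\kappa\sum_{i\in\mathcal B}(\kappa-z_i)>w\Bigl(\beta-\frac{\eta m}\kappa\Bigr).
\end{equation}

\begin{theorem}\label{thm:folded}
The code of Construction \ref{con:fold} has distance greater than $bw-N(\kappa-1)/(s-\kappa+1)$. If the hierarchy is aligned, $\Delta_1\ge1$ and $s\ge\delta_2\kappa^2$, then its distance is at least $bu_1+\Delta_1$. In the aligned case, every nested QHLRC with the same length, dimension and levels has distance at most $bu_1+\delta_1$.
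\end{theorem}
\begin{proof}
A nontrivial logical operator has $\phi\ne0$. Take $s'=s$ and $K=(m-b)s$, so that $\beta=b$. The first claim is then \eqref{eq:weight}.

For the second claim, write $|\mathcal B|=b+j$ with $j\ge1$, and let $t=(b\kappa-\sum_{i\in\mathcal B}(\kappa-z_i))_+$. The assumption on $s$ gives $\eta\le1/\delta_2$. So Lemma \ref{lem:wr} gives $t\delta_2\le j-1$. By \eqref{eq:profile} and \eqref{eq:dimV},
\begin{equation}\label{eq:local}
|T_i|\ge f_1(\kappa-z_i)=f_2(\kappa-z_i)+\Delta_1\qquad(i\in\mathcal B).
\end{equation}
We have $f_2(t)\le t\delta_2$ and $f_2(b\kappa)=b(u_1-\Delta_1)$. By subadditivity,
\[
\sum_i|T_i|\ge f_2(b\kappa)-f_2(t)+(b+j)\Delta_1\ge bu_1+j\Delta_1-(j-1)\ge bu_1+\Delta_1 .
\]
Finally, Theorem \ref{thm:bound} gives $k\le\kappa(m-2(d-\delta_1)/u_1)$. With $k=\kappa(m-2b)$, this is the last claim.
\end{proof}

\subsection{Folded quantum Tamo--Barg codes}
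We recall the codes of \cite{GG} and \cite[Sections 5 and 7]{GKT}. Let $r\ge\delta\ge2$, $n=r+\delta-1$ and $q-1=nms$. Take the degree parameter to be $\ell=ns(m-b)$, where $1\le b<m/2$. Put
\[
\mathcal M=\{0\}\cup\{\delta,\dots,n-\delta\},\qquad\kappa=|\mathcal M|=r-\delta+1 .
\]
The code $C$ consists of the evaluations on $\F_q^*$ of the polynomials
\[
P(Y)=\sum_{j\in\mathcal M}Y^jp_j(Y^n)+\sum_{j=1}^{\delta-1}Y^jh_j(Y^n),\qquad\deg p_j<(m-b)s,\quad\deg h_j<ms .
\]
We have $C^\perp\subseteq C$, and $C^\perp$ contains all words with every $p_j=0$ \cite[Section 5]{GKT}. The folded code is $\mathrm{CSS}(C,C)$ with the positions $\omega^{is},\dots,\omega^{is+s-1}$ merged for each $i$, where $\omega$ generates $\F_q^*$. It has length $N=mn$. By the dimension formula of \cite[Section 5]{GKT}, it encodes $\kappa(m-2b)$ folded qudits.

Let $\zeta=\omega^{ms}$ and $\chi_j=(\zeta^{jv})_{v\in[n]}$. As in \cite{GG,GKT}, assume the \emph{uncertainty principle}: every set of the vectors $\chi_0,\dots,\chi_{n-1}$ spans an MDS code. For prime $n$ it holds outside finitely many characteristics \cite[Section 2]{GKT}.

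\begin{theorem}\label{thm:qtb}
If $s\ge(r-\delta+1)^2$, the folded QTB code has distance at least $br+\delta-1$. Every quantum code of the same length and dimension with disjoint $(r,\delta)$ repair groups of size $n$ has distance at most $br+\delta$.
\end{theorem}
\begin{proof}
Put $\cc_t=(P(\omega^t\zeta^v))_{v\in[n]}$ for $t\in[ms]$. This vector lies in the span of the $\chi_j$ with $j\in\mathcal M\cup\{1,\dots,\delta-1\}$. Let $\pi$ extract the coefficients indexed by $\mathcal M$. Then
\[
\pi\cc_t=\bigl(\omega^{jt}p_j(\omega^{nt})\bigr)_{j\in\mathcal M}
\]
is a twisted word with $\theta_j=\omega^j$ and $\gamma=\omega^n$. The other coefficients are unconstrained, and the folding is the one in Construction \ref{con:fold}.

For $t\in I_i$, the $\cc_t$ lie in the span of the $\chi_j$ with $j\in M\cup\{1,\dots,\delta-1\}$. This is an MDS code of dimension $|M|+\delta-1$. In it the $\cc_t$ span a subspace of dimension at least $|M|-z_i$. So for $i\in\mathcal B$,
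\[
|T_i|\ge n-(|M|+\delta-1)+(|M|-z_i)=(\kappa-z_i)+\delta-1 .
\]
This is \eqref{eq:local} for $h=1$, where $u_1=r$, $\delta_2=1$ and $f_2(j)=j$. It also implies \eqref{eq:weight} with $w=r$. The rest of the proof of Theorem \ref{thm:folded} applies unchanged.
\end{proof}

\section{Decoding folded codes}

\begin{theorem}\label{thm:decode}
Let $0<\eps\le1$ and $s\ge8n/\eps^2$. The codes of Construction \ref{con:fold} have a list decoder of radius $bw-4\eps N$. So do the codes of Theorem \ref{thm:qtb}, with $w=r$. The running time and list size are at most $|\F|^{O(n/\eps)}\operatorname{poly}(N,s)$.
\end{theorem}

For a fixed hierarchy, $\eps$ and $s$, this is polynomial in $N$. For fixed $b/m$ and small $\eps$, the radius exceeds half of the distance bound in Theorem \ref{thm:folded} or \ref{thm:qtb}. Choosing a lightest error from each of the $X$ and $Z$ lists then corrects every error of weight less than half that bound.

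\begin{proof}
We may assume that the radius is nonnegative, so $b\ge4\eps m$. Put $H=\lceil n/\eps\rceil$, $s'=s-H+1$ and $\Gamma=\lfloor\eps ms\rfloor$. The input is $\yy=(\yy_t)_{t\in[ms]}$ with $\yy_t\in\F^n$. The algorithm has three steps.
\begin{enumerate}
\item Find polynomials $A_0,\dots,A_{H-1}$ of degree at most $\Gamma$, not all zero, such that
\[
\sum_{v\in[H]}A_v(\gamma^t)\,\yy_{t+v}=0\qquad\text{for all }t\in\textstyle\bigcup_iI_i .
\]
\item Compute the space $\mathcal L$ of twisted words of degree less than $(m-b)s$ that satisfy
\begin{equation}\label{eq:key}
\sum_{v\in[H]}A_v(Y)\,\theta_j^{\,v}\,p_j(\gamma^vY)=0\qquad\text{for all }j.
\end{equation}
\item For each $\phi\in\mathcal L$, find a closest codeword to $\yy$ among those with $\pi\cc_t=\phi(t)$ for all $t$. Output it if it lies within the radius.
\end{enumerate}
Step 1 has a solution, since it has $H(\Gamma+1)>nms$ unknowns and at most $nms$ homogeneous equations.

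\emph{Correctness.} Let $\cc$ be a codeword within the radius, with twisted word $\phi$. For $t\in I_i$ put
\[
\cc'_t=\sum_vA_v(\gamma^t)\,\cc_{t+v}=\sum_vA_v(\gamma^t)\,(\cc_{t+v}-\yy_{t+v}).
\]
The first expression shows that $\cc'_t$ is an inner codeword. It also shows that $\pi\cc'_t=\phi'(t)$, where $\phi'$ is the twisted word whose polynomials are the left sides of \eqref{eq:key}. Their degrees are less than $K=(m-b)s+\Gamma\le ms$. All the indices $t+v$ belong to the same folded group $i$. So the second expression shows that $\cc'_t$ is supported on the error positions of that group.

Since $H\le2n/\eps\le\eps s/4$, we have $s/s'\le1+\eps$ and $\eta\le\eps\kappa$. Hence
\[
\beta=m-K/s'\ge m-(1+\eps)(m-b+\eps m)\ge b-3\eps m\ge0 .
\]
If $\phi'\ne0$, then \eqref{eq:weight} shows that the number of errors exceeds $w(b-4\eps m)\ge bw-4\eps N$. This is a contradiction, so $\phi\in\mathcal L$. Two codewords with the same twisted word differ by a stabilizer. Step 3 therefore outputs $\cc$ up to a stabilizer.

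\emph{Running time.} Let $g_0=\max_v\deg A_v$, let $\alpha_v$ be the coefficient of $Y^{g_0}$ in $A_v$, and put $\bar A(Z)=\sum_v\alpha_vZ^v\ne0$. If $p_j$ solves \eqref{eq:key} and has degree $i$, then comparing top coefficients gives $\bar A(\theta_j\gamma^i)=0$. The elements $\theta_j\gamma^i$ are distinct, so at most $H-1$ pairs $(j,i)$ occur. The dimension of a space of polynomials is the number of degrees it contains. Hence $\dim\mathcal L\le H-1$.

In Step 3 the groups are independent. For each group we try all $2^n$ sets of error positions and solve a linear system for each.
\end{proof}

\section{Constant alphabets and linear-time decoding}\label{sec:ael}

We use two known objects. First, for every rate below $1$ there is an explicit infinite family of CSS LDPC codes on qubits with at least that rate, linear distance, and a linear-time decoder for a constant fraction of adversarial errors \cite{LZ1,LZ2}. Second, for every $\lambda>0$ there are arbitrarily large $D$ with the following property. For every square $M$ there is an explicit $D$-regular bipartite multigraph on $M+M$ vertices whose second singular value is at most $\lambda D$. Powers of the graphs in \cite{GaGa} have this property.

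\begin{theorem}\label{thm:ael}
Let $\rho,\eps>0$ with $R^\circ(\rho)>0$. There is an explicit infinite family of CSS nested QHLRCs with constant alphabet, rate at least $R^\circ(\rho)-\eps$ and relative distance at least $\rho-\eps$. The codes are LDPC and correct $(\rho/2-\eps)N$ errors in time $O(N)$.
\end{theorem}
\begin{proof}
Take an outer LDPC family of rate at least $1-\eps/2$. Choose $\alpha>0$ so that errors on a $2\alpha$ fraction of its qubits are decoded. Choose $\lambda$ with $\lambda^2/\eps^2\le\alpha$, and take $D$ large.

The inner code is Construction \ref{con:main} with $m_0=D$ and $e_0=\lceil\rho Dn\kappa/w\rceil$. Its rate is at least $R^\circ(\rho)-2/(Dn)$. By \eqref{eq:step} and Lemma \ref{lem:linear}, its distance exceeds $\rho Dn$. Its field has characteristic $2$, so it is also a CSS code on qubits.

Pad the outer code with $o(1)$ fraction of fixed qubits so that it splits into $M$ blocks, with $M$ a square, each filling the logical space of one inner code. Encode each block. Identify the $M$ inner codewords with the left vertices of the graph, and send the $D$ level-$1$ groups of each codeword along its $D$ edges. At each right vertex, stack the $D$ arriving groups coordinatewise to form one group of $n$ larger qudits. The resulting code has length $N=Mn$ and the stated rate. Each stacked group is repaired layer by layer, so locality is preserved. All inner operators have constant weight, so the code is LDPC.

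Suppose an error touches $t_v\le n$ qudits at right vertex $v$, with $\sum_vt_v\le\tau N$. Let $A$ be the biadjacency matrix and $\bar t\le\tau n$ the mean of $t$. Inner codeword $i$ receives at most $(At)_i$ errors, and
\[
\sum_i\bigl((At)_i-D\bar t\bigr)^2\le\lambda^2D^2\sum_vt_v^2\le\lambda^2D^2n^2M .
\]
So all but at most $\alpha M$ inner codewords receive at most $(\tau+\eps)Dn$ errors.

Take $\tau=\rho-\eps$. An undetectable error then acts as an inner stabilizer on all but $\alpha M$ blocks. It therefore induces an outer stabilizer, which proves the distance bound. Now take $\tau=\rho/2-\eps$. Decoding each inner code by table lookup leaves logical errors on at most $\alpha M$ blocks, and the outer decoder removes them. Both stages take linear time.
\end{proof}

\section{Discussion and Conclusions}

For nested repair groups, $\Phi$ plays the role of the Singleton bound. It holds for all quantum codes and is attained by explicit CSS codes for aligned parameters. For a fixed aligned hierarchy, the same asymptotic tradeoff is reached with efficient list decoding, or with constant alphabets and linear-time unique decoding. This answers the questions of \cite{GKT} on optimal explicit QHLRCs and on hierarchical decoding, with new codes in place of their hierarchical QTB codes. With one level, the existing folded QTB codes already suffice.

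The number $u_l$ explains the form of the bound. By \eqref{eq:cost}, all the information in a level-$l$ group is carried by only $u_l$ of its qudits. Every level lowers the fraction $u_l/n_l$, and the next level must fit two disjoint correctable sets into what remains. This is why the relative distances of a quantum hierarchy share a single budget.

\begin{thebibliography}{99}\small
\bibitem{AEL} N. Alon, J. Edmonds, M. Luby. Linear time erasure codes with nearly optimal recovery. FOCS 1995.
\bibitem{BBV} S. Ballentine, A. Barg, S. Vl\u{a}du\c{t}. Codes with hierarchical locality from covering maps of curves. IEEE Trans. Inf. Theory 65 (2019).
\bibitem{BGG} T. Bergamaschi, L. Golowich, S. Gunn. Approaching the quantum Singleton bound with approximate error correction. STOC 2024.
\bibitem{CC} N. Cerf, R. Cleve. Information-theoretic interpretation of quantum error-correcting codes. Phys. Rev. A 56 (1997).
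\bibitem{FS} M. Forbes, A. Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. STOC 2012.
\bibitem{GaGa} O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. J. Comput. Syst. Sci. 22 (1981).
\bibitem{GGHM} C. Galindo, O. Geil, F. Hernando, R. Matsumoto. Impure quantum locally recoverable codes from multi-level affine variety codes on products of curves. arXiv:2612.19804.
\bibitem{GHMM} C. Galindo, F. Hernando, H. Mart\'in-Cruz, R. Matsumoto. Quantum $(r,\delta)$-locally recoverable codes. arXiv:2412.16590.
\bibitem{Impure} C. Galindo, F. Hernando, H. Mart\'in-Cruz, R. Matsumoto. Impure codes exceeding the pure bounds for quantum local recovery. arXiv:2604.03569.
\bibitem{GG} L. Golowich, V. Guruswami. Quantum locally recoverable codes. SODA 2025; arXiv:2311.08653.
\bibitem{GHSY} P. Gopalan, C. Huang, H. Simitci, S. Yekhanin. On the locality of codeword symbols. IEEE Trans. Inf. Theory 58 (2012).
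\bibitem{GK} V. Guruswami, S. Kopparty. Explicit subspace designs. Combinatorica 36 (2016).
\bibitem{GKT} V. Guruswami, R. Kshirsagar, P. Trivedi. Quantum hierarchical locally recoverable codes. arXiv:2606.06736.
\bibitem{GR} V. Guruswami, A. Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. IEEE Trans. Inf. Theory 54 (2008).
\bibitem{GW} V. Guruswami, C. Wang. Linear-algebraic list decoding for variants of Reed--Solomon codes. IEEE Trans. Inf. Theory 59 (2013).
\bibitem{LZ1} A. Leverrier, G. Z\'emor. Quantum Tanner codes. FOCS 2022.
\bibitem{LZ2} A. Leverrier, G. Z\'emor. Decoding quantum Tanner codes. IEEE Trans. Inf. Theory 69 (2023).
\bibitem{LLLL} Y. Li, S. Li, G. Luo, S. Ling. Optimal impure $(r,\delta)$-quantum locally recoverable codes with explicit minimum localities. arXiv:2611.25859.
\bibitem{MS} S. Ma, F. Shi. $(r,\delta)$-quantum locally recoverable codes: bounds, constructions, and structure at minimal locality. arXiv:2610.40273.
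\bibitem{MP} U. Mart\'inez-Pe\~nas. Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring. J. Algebra 504 (2018).
\bibitem{MK} U. Mart\'inez-Pe\~nas, F. Kschischang. Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes. IEEE Trans. Inf. Theory 65 (2019).
\bibitem{PKLK} N. Prakash, G. Kamath, V. Lalitha, P. V. Kumar. Optimal linear codes with a local-error-correction property. ISIT 2012.
\bibitem{SAK} B. Sasidharan, G. Agarwal, P. V. Kumar. Codes with hierarchical locality. ISIT 2015.
\bibitem{TB} I. Tamo, A. Barg. A family of optimal locally recoverable codes. IEEE Trans. Inf. Theory 60 (2014).
\end{thebibliography}
\end{document}
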